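\documentclass{amsart}

\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcounter{NoMain}
\renewcommand{\theNoMain}{\Alph{NoMain}}
\newtheorem{mainthm}[NoMain]{Theorem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Regularity of $K$-finite matrix coefficients]{A short proof of the optimal regularity of $K$-finite matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a semisimple Lie group with finite center and $K$ a maximal compact subgroup. Dumas found the best exponent $\kappa(G)$ for which the $K$-finite matrix coefficients of all unitary representations of $G$ are of class $C^{\kappa(G)}$ on the regular set. We give a short and self-contained proof of this theorem. It handles $K$-finite coefficients directly and involves neither spherical functions nor stationary phase asymptotics. The main tools are the implicit function theorem, integration by parts and the Euclidean Plancherel theorem. The same proof applies to the compact dual pair, where it gives the optimal regularity on the whole regular set, as conjectured by Dumas.
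\end{abstract}
\maketitle

\section{Introduction}
This article is about the smoothness of the matrix coefficients $g\mapsto\langle\pi(g)\xi,\eta\rangle$ of a unitary representation $\pi$ of a connected, non-compact semisimple Lie group $G$ with finite center. Fix a maximal compact subgroup $K$. The coefficient is called $K$-finite if $\pi(K)\xi$ and $\pi(K)\eta$ span finite dimensional spaces. For irreducible $\pi$, such coefficients are smooth by a theorem of Harish-Chandra (\cite{HC}). For general $\pi$, only finitely many derivatives survive, even on the open set $G_\reg$ of elements that are regular in the $KAK$ decomposition. Estimates of this kind came to the fore with Lafforgue's strong property (T) (\cite{Laf}), which rests on a $\frac12$-H\"older bound for the pair $(SO(3),SO(2))$.

The exact amount of regularity can be read off the root system. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, $\fa\subset\fp$ a maximal abelian subspace and $\Sigma^+$ a system of positive restricted roots, with multiplicities $m(\alpha)$. Identifying $\fa^*$ with $\fa$ by the Killing form, put
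\[
n(\lambda)=\sum_{\alpha\in\Sigma^+,\ \alpha(\lambda)\neq0}m(\alpha),\qquad
\kappa=\kappa(G)=\frac12\min_{\lambda\in\fa\setminus\{0\}}n(\lambda).
\]
Throughout, $r=\lfloor\kappa\rfloor$ and $\delta=\kappa-r$. Our purpose is to give a simple proof of the main result of Dumas's paper \cite{Dum2}.

\begin{mainthm}[Dumas]\label{thmA}
All $K$-finite matrix coefficients of unitary representations of $G$ belong to $C^{(r,\delta)}(G_\reg)$. Moreover, the regular representation has a $K$-bi-invariant coefficient which belongs to $C^{(r,\delta')}(G_\reg)$ for no $\delta'\in(\delta,1]$.
\end{mainthm}

The second assertion is slightly stronger than in \cite{Dum2}, where the coefficient may depend on $\delta'$.

The original proof has three stages. First, $K$-finite coefficients are reduced to $K$-bi-invariant ones by tensoring with auxiliary representations; this step was later reworked in \cite{Dum3}. Next, bi-invariant coefficients are disintegrated into spherical functions, whose parameters are located using the classification of bounded spherical functions. Finally, Harish-Chandra's integral for these functions is estimated from above and from below by means of the stationary phase analysis of Duistermaat, Kolk and Varadarajan (\cite{DKV}).

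We need none of these stages. If $g$ is close to a regular point of $\exp\fa$, then for \emph{every} small $Z\in\fp$ we can write $g=k_1e^{-Z}e^{\Psi}k_2$, with $k_1,k_2\in K$ and $\Psi\in\fa$ depending smoothly on $(Z,g)$. The coefficient thus becomes an inner product $\langle\pi(e^\Psi)\xi',\pi(e^Z)\eta'\rangle$. We average over $Z$ and expand the first vector by the Fourier transform on $\fa$. The dependence on $g$ is then carried by an oscillatory integral $V(\lambda)$ of the second vector. Rotating this integral by $K$ does not change its norm, while the rotated oscillating factors are almost orthogonal. As the orbit $\Ad(K)\lambda$ has dimension $n(\lambda)\geq2\kappa$, a Bessel inequality gives $\int(1+|\lambda|)^{2\kappa}\|V(\lambda)\|^2d\lambda<\infty$, and this is worth $\kappa$ derivatives. For optimality, it is enough to test against a plane wave on a thin box.

Now let $U$ be the simply connected compact group with Lie algebra $\fk\oplus i\fp$, and write $K$ also for its connected subgroup with Lie algebra $\fk$. Dumas conjectured that $\kappa(G)$ is again the optimal regularity on the regular set $U_\reg$ (\cite[Conjecture 1.3]{Dum1}, restated in \cite[Section 5]{Dum2}). This was proved in \cite{Dum1,Dum2} in rank one, in the group case and for some further families. For a general pair, \cite[Theorem B]{Dum2} gives optimality, but gives the regularity only on some open subset of $U_\reg$, because the integral formula used there is only available near the identity. Our argument meets no such obstacle and proves the conjecture, which to our knowledge had remained open.

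\begin{mainthm}\label{thmB}
All $K$-finite matrix coefficients of unitary representations of $U$ belong to $C^{(r,\delta)}(U_\reg)$. Moreover, the regular representation of $U$ has a $K$-bi-invariant coefficient which belongs to $C^{(r,\delta')}(U_\reg)$ for no $\delta'\in(\delta,1]$.
\end{mainthm}

The techniques that we combine are classical. Averaging the identity $\langle\pi(x^{-1}y)\xi,\eta\rangle=\langle\pi(y)\xi,\pi(x)\eta\rangle$ over $x$ and $y$ goes back, in this subject, to \cite{Laf}; see also \cite{PRS}, where it yields regularity of Schur multipliers. The almost orthogonality argument is H\"ormander's $TT^*$ method for oscillatory integral operators (\cite{Hor}, \cite[Ch.~IX]{Ste}). Oscillation is exploited only in the non-degenerate directions, as it is in \cite{DKV,Dum2}. The test functions imitate Knapp's example from Fourier restriction theory (see \cite{Str}), and the passage from a lower bound on norms to a single bad coefficient has a counterpart in \cite[Section 2.2]{Dum1}. Our method does not produce asymptotics of individual spherical functions, for which we refer to \cite{DKV}, nor bounds at infinity such as those of \cite{BMMP}.

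\subsection*{Organisation of the paper}
Section \ref{sec:prelim} recalls two elementary estimates and sets up coordinates near a regular point. The two halves of Theorem \ref{thmA} are proved in Sections \ref{sec:reg} and \ref{sec:opt}. Section \ref{sec:cpt} deals with compact groups and Theorem \ref{thmB}.

\section{Preliminaries}\label{sec:prelim}

\subsection{H\"older spaces and oscillatory integrals}
Let $s\in\N$ and $\beta\in[0,1]$. A function on a manifold is of class $C^{(s,\beta)}$ if it is $C^s$ and, in every chart, its derivatives of order $s$ are locally $\beta$-H\"older. For $\beta=0$ this just means $C^s$. The property is local, and it is preserved by smooth changes of variables and by multiplication by smooth functions. Hermitian inner products are linear in the first variable.

The next two lemmas are standard.

\begin{lem}[Integration by parts]\label{lem:ibp}
Let $D\subset\R^m$ be a closed ball, $f$ a smooth function supported in $D$ and $S$ a real smooth function near $D$. Let $N\in\N$, $\Delta\geq0$ and $c,C>0$. Assume that on $D$ we have $|\nabla S|\geq c\Delta$ and $|\partial^\gamma S|\leq C\Delta$ for $1\leq|\gamma|\leq N+1$. Then
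\[
\Big|\int e^{iS}f\Big|\leq C'\|f\|_{C^N}(1+\Delta)^{-N},
\]
where $C'$ depends only on $D,N,c,C$.
\end{lem}
\begin{proof}
We may assume $\Delta\geq1$. The operator $-i|\nabla S|^{-2}\nabla S\cdot\nabla$ fixes $e^{iS}$, and its coefficients are $O(\Delta^{-1})$ in $C^N(D)$. Integrate by parts $N$ times.
\end{proof}

\begin{lem}[Bessel inequality]\label{lem:bessel}
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space and $(f_\omega)_{\omega\in\Omega}$ a bounded measurable family in $L^2(D)$. Assume that $\int_\Omega|\langle f_\omega,f_{\omega'}\rangle|\,d\mu(\omega)\leq C$ for every $\omega'$. Then, for every continuous map $v$ from $D$ to a Hilbert space,
\[
\int_\Omega\Big\|\int_D f_\omega v\Big\|^2d\mu(\omega)\leq C\int_D\|v\|^2 .
\]
\end{lem}
\begin{proof}
If $h$ is bounded and supported on a set of finite measure, then
\[
\Big\|\int h(\omega)f_\omega\,d\mu(\omega)\Big\|_2^2\leq\iint\frac{|h(\omega)|^2+|h(\omega')|^2}{2}\,|\langle f_\omega,f_{\omega'}\rangle|\,d\mu(\omega)d\mu(\omega')\leq C\|h\|_2^2 .
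\]
By duality the claim holds for scalar $v$. In general, apply this to the coordinates of $v$ in an orthonormal basis and sum.
\end{proof}

\subsection{Semisimple Lie groups}\label{sec:structure}
We use the following textbook facts (\cite[Ch.~VI and Thm.~7.39]{Kna}). Let $\theta$ be the Cartan involution, $B$ the Killing form, $\fm$ the centralizer of $\fa$ in $\fk$ and $\fa^+$ the open positive chamber. For $\alpha\in\Sigma^+$ with root space $\fg^\alpha$, let $\fk^\alpha$ and $\fp^\alpha$ be the intersections of $\fg^\alpha\oplus\fg^{-\alpha}$ with $\fk$ and $\fp$. Both have dimension $m(\alpha)$. The roots span $\fa^*$, so $\kappa>0$.

\begin{enumerate}
\item[(S1)] The inner product $\langle X,Y\rangle=-B(X,\theta Y)$ on $\fg$ is $\Ad(K)$-invariant, and $\Ad(K)$ preserves $\fp$. The decompositions
\[
\fg=\fk\oplus\fp,\qquad\fk=\fm\oplus\bigoplus_{\alpha\in\Sigma^+}\fk^\alpha,\qquad\fp=\fa\oplus\bigoplus_{\alpha\in\Sigma^+}\fp^\alpha
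\]
are orthogonal. For $\lambda\in\fa$, the linear form $\langle\lambda,\cdot\rangle$ is a multiple of $B(\lambda,\cdot)$.
\item[(S2)] There is an isometry $J:\fk^\alpha\to\fp^\alpha$, namely $X+\theta X\mapsto X-\theta X$ for $X\in\fg^\alpha$, such that for $H\in\fa$ and $Y\in\fk^\alpha$,
\[
[H,Y]=\alpha(H)JY,\qquad[H,JY]=\alpha(H)Y.
\]
Hence $\Ad(e^H)Y=\cosh\alpha(H)\,Y+\sinh\alpha(H)\,JY$, and therefore
\begin{equation}\label{eq:transverse}
\fk^\alpha\oplus\Ad(e^H)\fk^\alpha=\fk^\alpha\oplus\fp^\alpha\qquad(H\in\fa^+).
\end{equation}
\item[(S3)] Each $g\in G$ lies in $Ke^{P(g)}K$ for a unique $P(g)\in\overline{\fa^+}$.
\end{enumerate}

By definition, $G_\reg=K\exp(\fa^+)K$. We write $X_\fa$ for the orthogonal projection of $X\in\fg$ on $\fa$. From now on we fix an arbitrary $H_0\in\fa^+$ and set $a=e^{H_0}$.

\begin{lem}\label{lem:coord}
On a neighbourhood of $(0,0)$ in $\fp\times\fg$, there are smooth maps $k_1,k_2$ with values in $K$ and $\Psi$ with values in $\fa^+$ such that
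\begin{equation}\label{eq:coord}
e^Xa=k_1(Z,X)\,e^{-Z}\,e^{\Psi(Z,X)}\,k_2(Z,X).
\end{equation}
The differential of $\Psi$ at the origin is $(Z,X)\mapsto(Z+X)_\fa$.
\end{lem}
\begin{proof}
Let $\fk'=\bigoplus_\alpha\fk^\alpha$. Consider the equation $e^{Y_1}e^{-Z}e^He^{Y_2}=e^Xa$ in the unknown $(Y_1,H,Y_2)\in\fk\times\fa\times\fk'$. For $(Z,X)=(0,0)$ it has the solution $(0,H_0,0)$. Its linearization there, after right translation by $a^{-1}$, is
\[
\dot Y_1+\dot H+\Ad(a)\dot Y_2=\dot Z+\dot X .
\]
By \eqref{eq:transverse}, $\fk\oplus\Ad(a)\fk'$ is the orthogonal complement of $\fa$ in $\fg$. So the linearized equation has a unique solution, and $\dot H=(\dot Z+\dot X)_\fa$. The implicit function theorem concludes the proof.
\end{proof}

Taking $Z=0$ gives $P(e^Xa)=\Psi(0,X)$. Since $H_0$ is arbitrary and $P$ is bi-invariant, it follows that $G_\reg$ is open, that $P:G_\reg\to\fa^+$ is a smooth submersion, and that
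\begin{equation}\label{eq:dP}
\frac{d}{ds}\Big|_{s=0}P(e^{sX}e^H)=X_\fa\qquad(H\in\fa^+,\ X\in\fg).
\end{equation}

\section{\texorpdfstring{$K$}{K}-finite matrix coefficients}\label{sec:reg}

\subsection{The main estimate}
Let $\sigma$ be a unitary representation of $K$ on a Hilbert space $\mathcal V$, and let $v:\fp\to\mathcal V$ be a continuous map such that
\begin{equation}\label{eq:equiv}
v(\Ad(k)Z)=\sigma(k)v(Z)\qquad(k\in K,\ Z\in\fp).
\end{equation}
Put $D_\varepsilon=\{(Z,X)\in\fp\times\fg:|Z|<\varepsilon,\ |X|<\varepsilon\}$. We only consider $\varepsilon\leq\varepsilon_0$, where $\varepsilon_0$ is such that Lemma \ref{lem:coord} holds on a neighbourhood of $\overline{D_{\varepsilon_0}}$. For $b\in C_c^\infty(D_\varepsilon)$, $\lambda\in\fa$ and $X\in\fg$, define
\[
V_b(\lambda,X)=\int_\fp e^{-i\langle\lambda,\Psi(Z,X)\rangle}\,b(Z,X)\,v(Z)\,dZ .
\]

\begin{prop}\label{prop:main}
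If $\varepsilon$ is small enough, then for every $b\in C_c^\infty(D_\varepsilon)$,
\[
\sup_{X\in\fg}\int_\fa(1+|\lambda|)^{2\kappa}\,\|V_b(\lambda,X)\|^2\,d\lambda<\infty .
\]
\end{prop}

\begin{proof}
We may assume $|X|<\varepsilon$. All constants below are independent of $X$.

\smallskip\noindent\emph{Step 1: choice of directions in $\fk$.}
Call $\Theta\subset\Sigma^+$ large if $\sum_{\alpha\in\Theta}m(\alpha)\geq2\kappa$. By the definition of $\kappa$, the continuous function $\lambda\mapsto\max_{\Theta\text{ large}}\min_{\alpha\in\Theta}|\alpha(\lambda)|$ does not vanish on the unit sphere of $\fa$. Hence, for some $c\in(0,1]$, the space $\fa$ is covered by the finitely many cones
\[
\Gamma=\{\lambda\in\fa:|\alpha(\lambda)|\geq c|\lambda|\text{ for all }\alpha\in\Theta\},\qquad\Theta\text{ large}.
\]
Fix one of them, and let $\fs=\bigoplus_{\alpha\in\Theta}\fk^\alpha$ and $d=\dim\fs\geq2\kappa$. Since $V_b$ is bounded, it suffices to bound $\int_\Gamma|\lambda|^d\|V_b(\lambda,X)\|^2d\lambda$ for all sufficiently small $\varepsilon$. For $\lambda\in\Gamma$ and $W\in\fs$, (S1) and (S2) show that $[W,\lambda]$ is orthogonal to $\fa$ and has norm at least $c|\lambda||W|$. Thus
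\begin{equation}\label{eq:lower}
\big|H+[W,\lambda]\big|\geq\tfrac c2\big(|H|+|\lambda||W|\big)\qquad(H\in\fa,\ \lambda\in\Gamma,\ W\in\fs).
\end{equation}

\smallskip\noindent\emph{Step 2: rotation.}
Let $\Omega=\Gamma\times\{Y\in\fs:|Y|\leq\varepsilon\}$. For $(\lambda,Y)\in\Omega$, define on the ball $D=\{Z\in\fp:|Z|\leq\varepsilon\}$ the functions
\[
\Psi_Y(Z)=\Psi(\Ad(e^{-Y})Z,X),\qquad
f_{\lambda,Y}(Z)=e^{-i\langle\lambda,\Psi_Y(Z)\rangle}\,b(\Ad(e^{-Y})Z,X).
\]
By \eqref{eq:equiv} and an orthogonal change of variables, $\int_D f_{\lambda,Y}v=\sigma(e^Y)V_b(\lambda,X)$. Therefore
\begin{equation}\label{eq:rot}
\Big\|\int_D f_{\lambda,Y}v\Big\|=\|V_b(\lambda,X)\|.
\end{equation}

\smallskip\noindent\emph{Step 3: almost orthogonality.}
Let $(\lambda,Y),(\lambda',Y')\in\Omega$ and put $\Delta=|\lambda-\lambda'|+|\lambda||Y-Y'|$. The inner product $\langle f_{\lambda,Y},f_{\lambda',Y'}\rangle$ is the integral of $e^{-iS}$ against a function supported in $D$ and uniformly bounded in each $C^N$, where
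\[
S=\langle\lambda-\lambda',\Psi_{Y'}\rangle+\langle\lambda,\Psi_Y-\Psi_{Y'}\rangle .
\]
This formula shows that each derivative of $S$ is $O(\Delta)$.

To bound the gradient from below, let $M(Y,Z,X):\fa\to\fp$ be the linear map $H\mapsto\nabla_Z\langle H,\Psi_Y(Z)\rangle$. It depends smoothly on $(Y,Z,X)$, and Lemma \ref{lem:coord} gives $M(Y,0,0)H=\Ad(e^Y)H$. So at the origin $M$ is the inclusion $\fa\subset\fp$, and its derivative with respect to $Y$ in the direction $W$ is $H\mapsto[W,H]$. When $|Y|,|Z|,|X|\leq\varepsilon$, the map $M$ and its first derivatives differ from their values at the origin by $O(\varepsilon)$. Integrating along the segment from $Y'$ to $Y$, we get
\begin{align*}
\nabla S(Z)&=M(Y',Z,X)(\lambda-\lambda')+\big(M(Y,Z,X)-M(Y',Z,X)\big)\lambda\\
&=(\lambda-\lambda')+[Y-Y',\lambda]+O(\varepsilon\Delta),
\end{align*}
with an implied constant independent of $\varepsilon$ and $b$. By \eqref{eq:lower}, $|\nabla S|\geq c\Delta/4$ on $D$ once $\varepsilon$ is small enough. Lemma \ref{lem:ibp} then gives, for every $N$,
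\[
|\langle f_{\lambda,Y},f_{\lambda',Y'}\rangle|\leq C_N\big(1+|\lambda-\lambda'|+|\lambda||Y-Y'|\big)^{-N}.
\]

\smallskip\noindent\emph{Step 4: conclusion.}
Equip $\Omega$ with the measure $d\mu=|\lambda|^d\,d\lambda\,dY$ and take $N>d+\dim\fa$. The substitution $H=\lambda-\lambda'$, $W=|\lambda|(Y-Y')$ yields
\[
\int_\Omega|\langle f_{\lambda,Y},f_{\lambda',Y'}\rangle|\,d\mu(\lambda,Y)\leq C_N\int_\fa\int_\fs(1+|H|+|W|)^{-N}dW\,dH<\infty,
\]
uniformly in $(\lambda',Y')$. By Lemma \ref{lem:bessel} and \eqref{eq:rot},
\[
\vol\{Y\in\fs:|Y|\leq\varepsilon\}\int_\Gamma|\lambda|^d\|V_b(\lambda,X)\|^2d\lambda\leq C\int_D\|v\|^2 .\qedhere
\]
\end{proof}

Fix such an $\varepsilon$. Differentiating under the integral sign, we see that $\partial_X^\gamma V_b$ is a finite sum of terms $p(\lambda)V_{b'}(\lambda,X)$, where $b'\in C_c^\infty(D_\varepsilon)$ and $p$ is a polynomial of degree at most $|\gamma|$. So the proposition implies, for every multi-index $\gamma$,
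\begin{equation}\label{eq:deriv}
\sup_{X\in\fg}\int_\fa(1+|\lambda|)^{2(\kappa-|\gamma|)}\,\|\partial_X^\gamma V_b(\lambda,X)\|^2\,d\lambda<\infty .
\end{equation}

\subsection{Regularity}

\begin{theorem}\label{thm:reg}
Let $\pi$ be a unitary representation of $G$ on $\mathcal H$ and let $\xi,\eta\in\mathcal H$ be $K$-finite. Then $\varphi:g\mapsto\langle\pi(g)\xi,\eta\rangle$ belongs to $C^{(r,\delta)}(G_\reg)$.
\end{theorem}

\begin{proof}
Left and right translates of $\varphi$ by $K$ are again $K$-finite coefficients, and $a\in\exp\fa^+$ is arbitrary. It is therefore enough to show that $X\mapsto\varphi(e^Xa)$ is $C^{(r,\delta)}$ near $0\in\fg$.

Let $E\subset\mathcal H$ be a finite dimensional $K$-invariant subspace containing $\xi$ and $\eta$, with orthonormal basis $(\xi_j)$. Let $\mathcal V$ be the space of linear maps $E\to\mathcal H$ with the Hilbert--Schmidt norm, on which $K$ acts unitarily by $\sigma(k)T=\pi(k)T\pi(k)^{-1}$. The map $v(Z)=\pi(e^Z)|_E$ is continuous and satisfies \eqref{eq:equiv}. Choose a continuous compactly supported $u:\fa\to\mathcal V$ which agrees with $v$ on the bounded set $\Psi(D_\varepsilon)$. By \eqref{eq:coord}, for all $(Z,X)\in D_\varepsilon$,
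\[
\varphi(e^Xa)=\big\langle u(\Psi(Z,X))\,\pi(k_2)\xi,\ v(Z)\,\pi(k_1)^{-1}\eta\big\rangle .
\]
The coordinates of $\pi(k_2)\xi$ and $\pi(k_1)^{-1}\eta$ in the basis $(\xi_j)$ are smooth functions of $(Z,X)$, since finite dimensional representations of $K$ are smooth. Take $\chi\in C_c^\infty(D_\varepsilon)$ with $\int\chi(Z,X)\,dZ=1$ for $X$ near $0$. Multiply the last identity by $\chi$ and integrate in $Z$. We find that, near $0$, $\varphi(e^Xa)$ is a finite sum of functions
\[
F(X)=\int_\fp\big\langle u(\Psi(Z,X))\xi_j,\ b(Z,X)v(Z)\xi_l\big\rangle\,dZ,\qquad b\in C_c^\infty(D_\varepsilon).
\]

Let $\hat u(\lambda)=(2\pi)^{-\dim\fa}\int_\fa e^{-i\langle\lambda,H\rangle}u(H)\,dH$. By Plancherel's theorem, $\hat u\in L^2(\fa;\mathcal V)$. We claim that
\begin{equation}\label{eq:fourier}
F(X)=\int_\fa\big\langle\hat u(\lambda)\xi_j,\ V_b(\lambda,X)\xi_l\big\rangle\,d\lambda .
\end{equation}
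If $u$ is replaced by its convolution with a Gaussian, this follows from Fourier inversion and Fubini's theorem. As the Gaussian concentrates at $0$, these convolutions tend to $u$ uniformly and in $L^2$. Since $V_b(\cdot,X)\in L^2$, both sides pass to the limit.

For a bounded measurable set $I\subset\fa$, let $F_I$ be the integral \eqref{eq:fourier} restricted to $I$. It is a smooth function. By the Cauchy--Schwarz inequality and \eqref{eq:deriv},
\begin{equation}\label{eq:FI}
\|\partial^\gamma F_I\|_\infty\leq C_\gamma\,\|\hat u\|_{L^2(I)}\,\sup_{\lambda\in I}(1+|\lambda|)^{|\gamma|-\kappa},
\end{equation}
with $C_\gamma$ independent of $I$. Write $F_R$ for $F_I$ when $I$ is the ball of radius $R\geq1$ centered at $0$. Applying \eqref{eq:FI} to annuli, with $|\gamma|\leq r\leq\kappa$, shows that $(F_R)$ is Cauchy in $C^r$ as $R\to\infty$. Hence $F$ is $C^r$, which ends the proof if $\delta=0$. In general, \eqref{eq:FI} also gives
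\[
\|D^r(F-F_R)\|_\infty\leq CR^{-\delta},\qquad\|D^{r+1}F_R\|_\infty\leq CR^{1-\delta}.
\]
For $0<|X-X'|\leq1$, the choice $R=|X-X'|^{-1}$ yields
\[
\|D^rF(X)-D^rF(X')\|\leq2CR^{-\delta}+CR^{1-\delta}|X-X'|=3C|X-X'|^\delta .\qedhere
\]
\end{proof}

\section{Optimality}\label{sec:opt}
Fix a unit vector $\lambda\in\fa$ with $n(\lambda)=2\kappa$, and consider the $K$-bi-invariant function $q(g)=\langle\lambda,P(g)\rangle$, which is smooth on $G_\reg$. Set
\[
\fk_0=\fm\oplus\bigoplus_{\alpha(\lambda)=0}\fk^\alpha,\qquad
\fp_0=\fa\oplus\bigoplus_{\alpha(\lambda)=0}\fp^\alpha,\qquad
\fp_1=\bigoplus_{\alpha(\lambda)\neq0}\fp^\alpha .
\]
Then $\dim\fp_1=2\kappa$. We write $Z=Z_0+Z_1$ according to $\fp=\fp_0\oplus\fp_1$. The point is that $q$ is affine along $\fp_0$, up to second order in the transverse directions.

\begin{lem}\label{lem:flat}
For $Z,Z'\in\fp$ near $0$,
\[
q(e^{-Z}ae^{Z'})=\langle\lambda,H_0+Z'-Z\rangle+O(|Z_1|^2+|Z_1'|^2).
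\]
\end{lem}
\begin{proof}
Let $L$ be the centralizer of $\lambda$ in $G$. By (S1), the form $\langle\lambda,\cdot\rangle$ on $\fg$ is $\Ad(L)$-invariant. By (S2), the Lie algebra of $L$ is $\fk_0\oplus\fp_0=\fk_0+\fa+\Ad(a)\fk_0$. So the map $(Y_1,H,Y_2)\mapsto e^{Y_1}e^He^{Y_2}$ from $\fk_0\times\fa\times\fk_0$ to $L$ is a submersion at $(0,H_0,0)$. Hence each $g\in L$ close to $a$ has the form $ke^Hk'$ with $k,k'\in K\cap L$ and $H\in\fa^+$. For such $g$ and any $X\in\fg$, bi-invariance and \eqref{eq:dP} give
\begin{equation}\label{eq:dq}
\frac{d}{ds}\Big|_{s=0}q(e^{sX}g)=\langle\lambda,\Ad(k^{-1})X\rangle=\langle\lambda,X\rangle .
\end{equation}

Let $Z,Z'\in\fp_0$ be small, so that $e^{-Z}ae^{Z'}$ lies in $L$ and is close to $a$. By the formula for the differential of $\exp$, the derivative of $(Z,Z')\mapsto e^{-Z}ae^{Z'}$ in a direction $(W,W')\in\fp\times\fp$, right translated to the identity, is
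\[
X=\int_0^1\big(\Ad(e^{-Z}ae^{sZ'})W'-\Ad(e^{-sZ})W\big)\,ds .
\]
All the group elements in this integral belong to $L$, so $\langle\lambda,X\rangle=\langle\lambda,W'-W\rangle$. In view of \eqref{eq:dq}, the function
\[
(Z,Z')\longmapsto q(e^{-Z}ae^{Z'})-\langle\lambda,H_0+Z'-Z\rangle
\]
on $\fp\times\fp$ has zero differential at all points of $\fp_0\times\fp_0$ near the origin. It vanishes at the origin, hence at all these points. Now apply Taylor's formula at $(Z_0,Z_0')$.
\end{proof}

\begin{theorem}\label{thm:opt}
There are right $K$-invariant functions $\xi,\eta\in L^2(G)$ such that
\[
\varphi_{\xi,\eta}(g)=\int_G\xi(xg)\overline{\eta(x)}\,dx
\]
belongs to $C^{(r,\delta')}(G_\reg)$ for no $\delta'\in(\delta,1]$.
\end{theorem}

Note that $\varphi_{\xi,\eta}$ is a $K$-bi-invariant coefficient of the right regular representation, which is unitary because $G$ is unimodular.

\begin{proof}
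Let $\chi\in C_c^\infty(\fa^+)$ be equal to $1$ near $H_0$. For $t\geq2$, the function $f_t=(\chi\circ P)e^{-itq}$ is $K$-bi-invariant and compactly supported in $G_\reg$. Consider the following sesquilinear forms on $L^2(G/K)$, all of norm at most $\|\chi\circ P\|_1$:
\[
I_t(\xi,\eta)=\int_G f_t\,\varphi_{\xi,\eta}=\iint f_t(x^{-1}y)\,\xi(y)\overline{\eta(x)}\,dx\,dy .
\]

We first bound $\|I_t\|$ from below. For a small $\varepsilon>0$, let
\[
T_t=\{e^Zk:\ k\in K,\ Z\in\fp,\ |Z_0|\leq\varepsilon,\ |Z_1|\leq\varepsilon t^{-1/2}\}.
\]
Since $Z\mapsto e^ZK$ is a chart of $G/K$ near $0$ and $\dim\fp_1=2\kappa$, we have $\vol(T_t)\geq ct^{-\kappa}$ for some $c>0$. Define $\eta_t(e^Zk)=e^{it\langle\lambda,Z\rangle}$ on $T_t$, extend it by zero, and put $\xi_t(y)=\eta_t(a^{-1}y)$. Then $\|\xi_t\|\|\eta_t\|=\vol(T_t)$ and
\[
I_t(\xi_t,\eta_t)=\iint_{T_t\times T_t}f_t(x^{-1}ay)\,\eta_t(y)\overline{\eta_t(x)}\,dx\,dy .
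\]
If $\varepsilon$ is small, then $\chi(P(x^{-1}ay))=1$ on $T_t\times T_t$. By Lemma \ref{lem:flat}, the integrand then equals $e^{-it\langle\lambda,H_0\rangle}e^{iO(\varepsilon^2)}$, uniformly in $t$. Fixing $\varepsilon$ small enough, we obtain $|I_t(\xi_t,\eta_t)|\geq\frac12\vol(T_t)^2$, whence $\|I_t\|\geq\frac c2t^{-\kappa}$. By the uniform boundedness principle, applied in each variable, there are $\xi,\eta\in L^2(G/K)$ with
\begin{equation}\label{eq:bad}
\limsup_{t\to\infty}\ t^\kappa(\log t)\,|I_t(\xi,\eta)|=\infty .
\end{equation}

Suppose that $\varphi_{\xi,\eta}\in C^{(r,\delta')}(G_\reg)$ for some $\delta'\in(\delta,1]$. As $P$ is a submersion on $G_\reg$, it maps the measure $\chi(P(g))\,dg$ to a measure $\chi_1(H)\,dH$ with $\chi_1\in C_c^\infty(\fa^+)$. Thus
\[
I_t(\xi,\eta)=\int_\fa e^{-it\langle\lambda,H\rangle}h(H)\,dH,
\]
where $h(H)=\chi_1(H)\varphi_{\xi,\eta}(e^H)$ is compactly supported and of class $C^{(r,\delta')}$. Integrate by parts $r$ times in the direction $\lambda$, and compare the resulting integral with its translate by half a period. This gives
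\[
|I_t(\xi,\eta)|\leq\frac1{2t^r}\int_\fa\big|\partial_\lambda^rh(H)-\partial_\lambda^rh(H+\pi\lambda/t)\big|\,dH=O(t^{-r-\delta'}).
\]
Since $r+\delta'>\kappa$, this contradicts \eqref{eq:bad}.
\end{proof}

Theorems \ref{thm:reg} and \ref{thm:opt} together prove Theorem \ref{thmA}.

\section{Compact semisimple groups}\label{sec:cpt}
Let $(U,K)$ be the compact pair of the introduction. Put
\[
Q=\{H\in\fa:0<\alpha(H)<\pi\text{ for all }\alpha\in\Sigma^+\},\qquad U_\reg=K\exp(iQ)K .
\]

\begin{proof}[Proof of Theorem \ref{thmB}]
Apart from general facts on unimodular Lie groups and their compact subgroups, the proof of Theorem \ref{thmA} used only (S1), (S2) and (S3). We check these after replacing
\[
G,\ \fp,\ \fa,\ \fa^+,\ \fp^\alpha,\ J\qquad\text{by}\qquad U,\ i\fp,\ i\fa,\ iQ,\ i\fp^\alpha,\ iJ,
\]
and each root $\alpha$ by the real linear form $iH\mapsto\alpha(H)$. The multiplicities, and hence $\kappa$, are unchanged.

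Property (S1) holds for the inner product $-B$ on $\fk\oplus i\fp$. For $H\in\fa$ and $Y\in\fk^\alpha$,
\[
[iH,Y]=\alpha(H)\,iJY,\qquad[iH,iJY]=-\alpha(H)Y,
\]
so that $\Ad(e^{iH})Y=\cos\alpha(H)\,Y+\sin\alpha(H)\,iJY$. The first relation is the same as in (S2). The second differs by a sign, but it served only to obtain \eqref{eq:transverse} and to identify the Lie algebra of $L$ in Lemma \ref{lem:flat}. The latter does not depend on the sign, and \eqref{eq:transverse} holds for $H\in Q$ because $\sin\alpha(H)\neq0$. Finally, (S3) becomes the polar decomposition of the simply connected group $U$: each element lies in $Ke^{iH}K$ for a unique $H\in\overline Q$ (\cite[Ch.~VII, \S8]{Hel}).

The proofs of Lemma \ref{lem:coord}, Proposition \ref{prop:main}, Lemma \ref{lem:flat} and Theorems \ref{thm:reg} and \ref{thm:opt} therefore apply word for word, at every point $a\in\exp(iQ)$.
\end{proof}

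\begin{thebibliography}{BMMP26}

\bibitem[BMMP26]{BMMP}
F.~Brumley, S.~Marshall, J.~Matz, and C.~Peterson.
\newblock Quantum ergodicity in the Benjamini--Schramm limit for locally symmetric spaces.
\newblock arXiv:2604.01075, 2026.

\bibitem[DKV83]{DKV}
J.~J. Duistermaat, J.~A.~C. Kolk, and V.~S. Varadarajan.
\newblock Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups.
\newblock {\em Compositio Math.}, 49(3):309--398, 1983.

\bibitem[Dum24a]{Dum1}
G.~Dumas.
\newblock Regularity of matrix coefficients of a compact symmetric pair of Lie groups.
\newblock {\em Trans. Amer. Math. Soc.}, 377(10):7421--7474, 2024.

\bibitem[Dum24b]{Dum2}
G.~Dumas.
\newblock Regularity of $K$-finite matrix coefficients of semisimple Lie groups.
\newblock arXiv:2409.07944, 2024.

\bibitem[Dum25]{Dum3}
G.~Dumas.
\newblock Cartan motion groups: regularity of $K$-finite matrix coefficients.
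\newblock arXiv:2502.04368, 2025.

\bibitem[HC53]{HC}
Harish-Chandra.
\newblock Representations of a semisimple Lie group on a Banach space. I.
\newblock {\em Trans. Amer. Math. Soc.}, 75(2):185--243, 1953.

\bibitem[Hel78]{Hel}
S.~Helgason.
\newblock {\em Differential Geometry, Lie Groups, and Symmetric Spaces}.
\newblock Academic Press, 1978.

\bibitem[H\"or73]{Hor}
L.~H\"ormander.
\newblock Oscillatory integrals and multipliers on $FL^p$.
\newblock {\em Ark. Mat.}, 11:1--11, 1973.

\bibitem[Kna02]{Kna}
A.~W. Knapp.
\newblock {\em Lie Groups Beyond an Introduction}.
\newblock Second edition, Birkh\"auser, 2002.

\bibitem[Laf08]{Laf}
V.~Lafforgue.
\newblock Un renforcement de la propri\'et\'e (T).
\newblock {\em Duke Math. J.}, 143(3):559--602, 2008.

\bibitem[PRS18]{PRS}
J.~Parcet, \'E.~Ricard, and M.~de~la Salle.
\newblock Fourier multipliers in $\mathrm{SL}_n(\mathbf R)$.
\newblock arXiv:1811.07874, 2018.

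\bibitem[Ste93]{Ste}
E.~M. Stein.
\newblock {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}.
\newblock Princeton University Press, 1993.

\bibitem[Str77]{Str}
R.~S. Strichartz.
\newblock Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations.
\newblock {\em Duke Math. J.}, 44(3):705--714, 1977.

\end{thebibliography}

\end{document}
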